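# Microscopic theory and stabilization of supersolid sound in a driven quantum gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodically driven superfluid can form a density pattern that carries two kinds of sound, as a supersolid does. These modes have been characterized by fitting equilibrium hydrodynamics, while simulations find that the pattern is unstable in large systems. In this work, we derive the longitudinal spectrum of the striped state in closed form, at weak drive and for any local equation of state. It fixes every hydrodynamic parameter without a fit and gives a necessary and sufficient condition for linear stability. Contact interactions never meet this condition, and one of their sound modes is lost below an explicit wavenumber. A saturating interaction does meet it, giving a driven supersolid with two real sound speeds down to zero wavenumber. Every such state has a negative layer compression modulus and a superfluid fraction outside the equilibrium range.

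---

Periodic driving can create order that a system lacks at rest. In a Bose-Einstein condensate, modulating the interaction amplifies pairs of phonons, which saturate into a standing density wave [1–3]. This pattern breaks translational symmetry on top of the broken gauge symmetry, so it invites comparison with a supersolid.

Long waves in a one-dimensional supersolid are described by the relative density change $\bar\eta$, the superflow $w$ and the lattice displacement $u$ [4–6]. With $\hbar=m=1$ and energies per particle,

$$
\begin{aligned}
&\bar\eta_t+(f_sw+f_nu_t)_x=0,\qquad w_t+(K\bar\eta+\gamma u_x)_x=0,\\
&f_n(u_t-w)_t=(Bu_x+\gamma\bar\eta)_x .
\end{aligned}\tag{1}
$$

Here $f_s=1-f_n$ is the superfluid fraction, $K$ and $B$ are the bulk and layer compression moduli, and $\gamma$ couples strain to density. The two sound speeds $c_\pm$ solve

$$
c^4-\Big(K-2\gamma+\frac{B}{f_n}\Big)c^2+\frac{f_s}{f_n}(KB-\gamma^2)=0. \tag{2}
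$$

Liebster et al. observed two propagating modes in a driven potassium condensate [7]. They used Eq. (2) with $\gamma=0$ to extract $f_s=94(1)\%$ and $B/f_n$. The amplitude equations for this system [8,9] describe uniform patterns and contain neither mode. Manna et al. recently studied the stripe numerically [10]. They found a long-wavelength instability, a stable range of drive that shrinks with system size, and no stable range without dissipation. This leaves open what sets the parameters in Eq. (1), and whether any driven stripe has stable hydrodynamic sound.

Related ideas have appeared elsewhere. Phase-locked wave pairs and their secondary instabilities are known from spin waves [11] and surface waves [12], where envelopes have also been coupled to mean flows [13]. Undriven cnoidal waves have two gapless branches [14], and a negative superfluid density has been predicted in driven superconductors [15].

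In this work, we answer both questions to leading order in the drive amplitude. We reduce the Gross-Pitaevskii equation (GPE) by a systematic multiple-scale expansion, whose convergence we do not address, and analyze the reduced equations exactly.

**Driven Superfluid** We consider a condensate of mean density $n_0$ and interaction energy density $e(n)$:

$$
i\psi_t=-\tfrac12\psi_{xx}+\Big[e'(|\psi|^2)+r\mu\frac{|\psi|^2}{n_0}\cos\omega_dt\Big]\psi,\qquad r\ll1. \tag{3}
$$

The equation of state enters through $\mu=n_0e''>0$, $\mu_3=n_0^2e'''$ and $\mu_4=n_0^3e''''$. Contact interactions have $\mu_3=\mu_4=0$, and the undriven sound speed is $c_0=\sqrt\mu$.

For a pattern of wavenumber $k$, let $\epsilon=k^2/2$, $E=\sqrt{\epsilon(\epsilon+2\mu)}$ and $\delta=E-\omega_d/2$. The group velocity is $v=k(\epsilon+\mu)/E$. We write the density as

$$
\frac{n}{n_0}=1+\bar\eta+2\sqrt{\frac{\epsilon}{E}}\;\mathrm{Re}\sum_\pm A_\pm e^{i(\pm kx-\omega_dt/2)}+\dots
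$$

The slow fields obey (Methods)

$$
\begin{aligned}
&i(\partial_t\pm v\partial_x+\Gamma)A_\pm=\big(\delta+\sigma\bar\eta\pm kw+S|A_\pm|^2+T|A_\mp|^2\big)A_\pm+\alpha A_\mp^*,\\
&\bar\eta_t+\big[w+k(|A_+|^2-|A_-|^2)\big]_x=0,\\
&w_t+\big[\mu\bar\eta+\sigma(|A_+|^2+|A_-|^2)\big]_x=0,
\end{aligned}\tag{4}
$$

with $\alpha=r\mu\epsilon/2E$, $\sigma=\epsilon(\mu+\mu_3)/E$ and

$$
\begin{aligned}
S&=\frac{\epsilon}{\epsilon+2\mu}\Big[\frac{\mu_4}{2}-2\mu-\frac{(3\mu+\mu_3)^2}{3\epsilon}\Big],\\
T&=\frac{\epsilon}{\epsilon+2\mu}\Big[\mu_4+2\mu_3-\mu-\frac{\mu_3^2}{\mu+2\epsilon}\Big].
\end{aligned}\tag{5}
$$

The GPE gives $\Gamma=0$. We also allow a phenomenological phonon damping $0\le\Gamma<\alpha$, as in Refs. [7,9].

Stripes are the uniform solutions with $|A_\pm|^2=N$ and $\bar\eta=w=0$. They satisfy

$$
PN=\delta+\alpha_c,\qquad P=-(S+T),\qquad \alpha_c=\pm\sqrt{\alpha^2-\Gamma^2}, \tag{6}
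$$

and their contrast is $4\sqrt{\epsilon N/E}$. For $P>0$ the standing wave lowers its own frequency, and for $P<0$ it raises it.

**Excitation Spectrum** We define

$$
\begin{gathered}
Q=T-S+\frac{\alpha_c}{N},\qquad R=Q+2k^2,\qquad W=2(\sigma+kv)^2,\\
d=v^2-\mu>0,\qquad S_*=S-k^2+\frac{W}{2d},
\end{gathered}
$$

and exclude the accidental cases in which $P$, $W$ or $S_*$ vanishes. Consider a perturbation $e^{iqx+st}$ with $q\lesssim r$, and set $z=s(s+2\Gamma)$. Its six eigenvalues are the roots of

$$
\begin{aligned}
\Pi(s)={}&(s^2+\mu q^2)\big[(z+v^2q^2)^2+4\alpha_cN(Pz-Rv^2q^2)\big]\\
&+8\alpha_cNq^2(\sigma+kv)(\sigma z+kvs^2).
\end{aligned}\tag{7}
$$

At $q=0$ there is an amplitude mode with $z=-4\alpha_cNP$, which grows if $\alpha_cP<0$. Without damping, the squared phase velocity $y=-s^2/q^2$ obeys

$$
\frac{q^2(y-v^2)^2}{4\alpha_cN}=F(y),\qquad F(y)=Py+Rv^2-\frac{Wy}{y-\mu}. \tag{8}
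$$

For $r\ll q\ll k$ the dispersion of the envelopes matters, and the right-moving sidebands have

$$
s=-ivq-\Gamma\pm i\sqrt{(X-\alpha_c)(X-\alpha_c+2S_*N)},\qquad X=\tfrac12E''(k)\,q^2>0. \tag{9}
$$

In one dimension no other perturbation can grow at a rate of order $r$ or faster (Methods). We call a stripe *stable* if it has no such growth. Slower heating through higher-order resonances is not excluded.

**Hydrodynamic Description** For $\Gamma=0$ and frequencies far below the amplitude mode, the linearized Eqs. (4) reduce to Eq. (1), with

$$
f_s=1+\frac{2k^2}{Q},\qquad B=\frac{2k^2v^2}{P},\qquad K=\mu+\frac{2\sigma^2}{P},\qquad \gamma=-\frac{2kv\sigma}{P}. \tag{10}
$$

The values $c_\pm^2$ are the zeros of $F$. The driven stripe therefore obeys supersolid hydrodynamics, although $\gamma$ is as large as the other moduli.

The value of $f_s$ has a simple origin. A superflow shifts the two running waves in opposite directions in frequency. To stay locked to the drive they redistribute their populations, and the imbalance carries a current. This current does not vanish with the contrast, unlike the reduction of $f_s$ in Leggett's bound [16].

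**Contact Interactions** For $\mu_3=\mu_4=0$,

$$
P=\frac{3\mu(\mu+\epsilon)}{\epsilon+2\mu}>0,\qquad T-S=\frac{\mu(3\mu+\epsilon)}{\epsilon+2\mu}>0 .
$$

Stripes with $\alpha_c<0$ are unstable already at $q=0$. Those with $\alpha_c>0$ have $Q>0$, so $f_s>1$, and the product $c_+^2c_-^2=-R\mu v^2/P$ is negative. On resonance ($\delta=0$),

$$
f_s=1+\frac{2\epsilon(\epsilon+2\mu)}{\mu(3\mu+2\epsilon)}. \tag{11}
$$

Damping does not repair the imaginary sound speed. The polynomial $\Pi$ is monic and $\Pi(0)=\mu v^2q^4(v^2q^2-4\alpha_cNR)$. It thus has a positive real root whenever

$$
0<q<q_c=\frac{2}{v}\sqrt{\alpha_cNR}. \tag{12}
$$

*Every weakly driven stripe of an infinite contact gas is therefore unstable, for all frequencies, detunings and damping rates.* This includes stripes in a plane, which admit the same perturbations. On a ring of length $L$ this instability is stationary and begins at $q_c=2\pi/L$. Ref. [10] found the same kind of onset with a different model of damping.

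Propagating modes survive above the cutoff. For $\Gamma=0$ and $q>q_c$, Eq. (8) has a root in $(0,\mu)$, because $F$ diverges at $y=\mu$. At large $q$ one phase velocity approaches $c_0$ from below and the others approach $v$.

The parameters of Ref. [7] give $\epsilon/\mu\approx0.27$, $c_0\approx1.75$ µm/ms and $v\approx2.09$ µm/ms. The measured speeds, 1.50 and 1.94 µm/ms, follow this pattern. Setting $\delta=0$, Eq. (11) gives $f_s\approx1.34$. The cutoff wavelength $2\pi/q_c$ is about 43 µm without damping, or 115 µm if $N$ is taken from the measured contrast of 0.25. The flat part of the cloud is 62 µm wide and cannot reach $q\ll q_c$. We therefore read the fitted 94% as an effective parameter at finite wavelength, and do not claim a quantitative fit to the finite cloud.

**Stable Supersolid Sound** The general criterion is our main result. For $P<0$ define

$$
\Delta=\frac1{v^2}\Big(\sqrt{|P|d}-\sqrt{W\mu/d}\Big)^2 .
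$$

*An undamped stripe is stable if*

$$
\alpha_c=-\alpha,\qquad -P>\frac{W\mu}{d^2},\qquad 0<2S_*+\frac{\alpha}{N}<\Delta . \tag{13}
$$

*Apart from cases of equality, it is unstable otherwise. When Eq. (13) holds, there is one gapped mode and there are two sound modes, with*

$$
c_0<c_-<c_+<v,\qquad B<0,\qquad f_s\notin[0,1].
$$

The proof is given in Methods. The detuning sweeps $\alpha/N=\alpha|P|/(\alpha-\delta)$ through all positive values. A stable stripe thus exists when $-P>W\mu/d^2$ and $2S_*<\Delta$.

Power laws $e'\propto n^\tau$ with $0<\tau\le2$ all fail. For them Eq. (5) gives $P\ge\mu\epsilon(2+\frac52\tau-\frac32\tau^2)/(\epsilon+2\mu)>0$.

A saturating interaction succeeds. Such interactions have been realized in Rabi-coupled potassium-39 [17,18], which in a suitable limit has (Methods)

$$
e(n)=\frac{g_mn^2}{2}+\frac{g_sn^2}{2(1+n/n_s)}. \tag{14}
$$

Take $n_0=3n_s$ and $g_m=-3g_s/256$, so that $\mu_3=-9\mu$ and $\mu_4=27\mu$, and choose $\epsilon=4\mu$. In units $\mu=1$,

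$$
S=\tfrac{17}3,\quad T=-\tfrac23,\quad P=-5,\quad v^2=\tfrac{25}3,\quad d=\tfrac{22}3,\quad W=\tfrac{16}3,\quad S_*=-\tfrac{65}{33}.
$$

Then $W\mu/d^2=12/121<5$ and $\Delta\approx3.25$, so Eq. (13) holds for $-0.26<\delta/\alpha<0.30$. On resonance Eq. (2) becomes $45c^4-347c^2+350=0$, and

$$
c_-\approx1.09\,c_0,\qquad c_+\approx2.55\,c_0,\qquad f_s=-\tfrac7{17}.
$$

Since $B<0$, one might expect dissipation to destabilize this state. However, the resonant stripe remains stable for all $\Gamma\le0.42\alpha$ (Methods). Damping does make one sound mode diffusive at the longest wavelengths, $vq\ll\Gamma$.

In this example $e''>0$ only for $n<3.4\,n_s$, so the contrast must be small. A fully convex equation of state also works. For $g_m=0$, $n_0\gg n_s$ and $\epsilon\gg\mu$, one finds

$$
P\to-9\mu,\qquad S_*\to\mu,\qquad W\mu/d^2\to2\mu,\qquad \Delta\to(3-\sqrt2)^2\mu .
$$

These stripes are stable for $\alpha/N<(9-6\sqrt2)\mu$. All the inequalities are strict, so both examples lie in open parameter regions.

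**Outlook** We have obtained the sound modes of a driven stripe from the microscopic equation and determined when they extend to the hydrodynamic limit. For contact interactions, a long cloud should show one branch softening at $q_c$. A saturating interaction removes this cutoff and gives, to our knowledge, the first stable Faraday stripe of an infinite, undamped superfluid. Because its amplitude grows toward negative $\delta$ and its phase to the drive is fixed, it could be seeded by the imprinting method of Ref. [7].

The stability result is one-dimensional. In a plane the pattern can also decay into oblique phonons, and we have not treated square lattices or their transverse mode. The examples establish existence and are not optimized against atom loss.

## References

[1] K. Staliunas, S. Longhi, and G. J. de Valcárcel, Phys. Rev. Lett. **89**, 210406 (2002).
[2] P. Engels, C. Atherton, and M. A. Hoefer, Phys. Rev. Lett. **98**, 095301 (2007).
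[3] N. Liebster et al., arXiv:2309.03792.
[4] A. F. Andreev and I. M. Lifshitz, Sov. Phys. JETP **29**, 1107 (1969).
[5] C.-D. Yoo and A. T. Dorsey, Phys. Rev. B **81**, 134518 (2010).
[6] J. Hofmann and W. Zwerger, J. Stat. Mech. (2021) 033104.
[7] N. Liebster, M. Sparn, E. Kath, J. Duchene, H. Strobel, and M. K. Oberthaler, Nat. Phys. **21**, 1064 (2025); arXiv:2503.10519.
[8] G. J. de Valcárcel, arXiv:cond-mat/0204406.
[9] K. Fujii et al., arXiv:2309.03829.
[10] P. Manna, S. I. Mistakidis, P. G. Kevrekidis, K. Staliunas, and P. K. Mishra, arXiv:2612.34926.
[11] V. E. Zakharov, V. S. L'vov, and S. S. Starobinets, Sov. Phys. Usp. **17**, 896 (1975).
[12] S. T. Milner, J. Fluid Mech. **225**, 81 (1991).
[13] J. M. Vega, E. Knobloch, and C. Martel, Physica D **154**, 313 (2001).
[14] G. I. Martone, A. Recati, and N. Pavloff, arXiv:2008.00795.
[15] *Negative superfluid density and spatial instabilities in driven superconductors*, arXiv:2501.08216.
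[16] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).
[17] A. Hammond, L. Lavoine, and T. Bourdel, arXiv:2112.01782.
[18] R. Eid, S. Tiengo, M. Lévy, and T. Bourdel, arXiv:2507.21849.
[19] G. B. Whitham, *Linear and Nonlinear Waves* (Wiley, 1974).
[20] F. R. Gantmacher, *The Theory of Matrices*, Vol. 2, Ch. XV (Chelsea, 1959).

## Methods

**Envelope equations** Put $\psi=\sqrt{n_0(1+\eta)}\,e^{i\theta}$ and absorb terms linear in $\eta$ into a uniform phase. The Lagrangian per particle is $-\eta\theta_t-H_2-H_3-H_4-H_d$, with

$$
\begin{aligned}
H_2&=\tfrac12\theta_x^2+\tfrac18\eta_x^2+\tfrac12\mu\eta^2, &
H_3&=\tfrac12\eta\theta_x^2-\tfrac18\eta\eta_x^2+\tfrac16\mu_3\eta^3,\\
H_4&=\tfrac18\eta^2\eta_x^2+\tfrac1{24}\mu_4\eta^4, &
H_d&=\tfrac12r\mu\,\eta^2\cos\omega_dt .
\end{aligned}
$$

We count $A_\pm\sim r^{1/2}$, and take $\bar\eta$, $w$, $\delta$, $\Gamma$ and slow derivatives to be of order $r$. We then average the Lagrangian over the fast phases [19], keeping terms through $r^2$.

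The linear waves are $\eta=b_\pm\cos\varphi_\pm$ and $\theta_x=\pm(E/k)b_\pm\cos\varphi_\pm$. Here $\varphi_\pm=\pm kx-\omega_dt/2+\arg A_\pm$ and $b_\pm^2=4\epsilon|A_\pm|^2/E$. The direct averages are

$$
\begin{aligned}
\langle H_d\rangle&=\alpha(A_+A_-+\text{c.c.}),\\
\langle H_3\rangle&=\sum_\pm\Big[\tfrac14(\mu+\mu_3)\bar\eta\pm\frac{E}{2k}w\Big]b_\pm^2=\sum_\pm(\sigma\bar\eta\pm kw)|A_\pm|^2,\\
\langle H_4\rangle&=\Big(\frac{\epsilon}{32}+\frac{\mu_4}{64}\Big)(b_+^4+b_-^4)+\Big(\frac\epsilon8+\frac{\mu_4}{16}\Big)b_+^2b_-^2 .
\end{aligned}
$$

The cubic term also forces second-order waves $\hat\eta\cos\Phi$ and $\hat\theta\sin\Phi$, of wavenumber $p$ and frequency $\Omega$. Their sources are the corresponding Fourier components of

$$
\begin{aligned}
\frac{\delta H_3}{\delta\eta}&=\tfrac12\theta_x^2+\tfrac18\eta_x^2+\tfrac14\eta\eta_{xx}+\tfrac12\mu_3\eta^2\;\to\; f\cos\Phi,\\
\frac{\delta H_3}{\delta\theta}&=-(\eta\theta_x)_x\;\to\; h\sin\Phi .
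\end{aligned}
$$

With $M=\mu+p^2/4$, the forced amplitudes solve $\Omega\hat\theta-M\hat\eta=f$ and $\Omega\hat\eta-p^2\hat\theta=h$. Eliminating them adds to the averaged Hamiltonian

$$
\tfrac14(f\hat\eta+h\hat\theta)=\frac{p^2f^2+2\Omega fh+Mh^2}{4(\Omega^2-p^2M)} .
$$

There are three kinds of forced wave.

1. The second harmonics $\Phi=2\varphi_\pm$ have $f=b_\pm^2(\mu+\mu_3-\epsilon)/4$, $h=Eb_\pm^2$ and $\Omega^2-p^2M=-12\epsilon^2$. Each contributes $-b_\pm^4\big[(3\mu+\mu_3)^2/(96\epsilon)+(\epsilon+2\mu)/32\big]$.
2. The static wave $\Phi=\varphi_+-\varphi_-$ has $f=-b_+b_-(\mu+2\epsilon-\mu_3)/2$ and $h=0$. It contributes $-b_+^2b_-^2(\mu+2\epsilon-\mu_3)^2/[16(\mu+2\epsilon)]$.
3. The wave $\Phi=\varphi_++\varphi_-$ has $p=h=0$. It is a uniform phase and contributes nothing.

Adding these to $\langle H_4\rangle$ gives $\frac S2(|A_+|^4+|A_-|^4)+T|A_+|^2|A_-|^2$, with the coefficients of Eq. (5). With $w=\bar\theta_x$, the quadratic part of the Lagrangian averages to

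$$
\sum_\pm A_\pm^*(i\partial_t\pm iv\partial_x-\delta)A_\pm-\bar\eta\bar\theta_t-\tfrac12w^2-\tfrac12\mu\bar\eta^2 .
$$

Varying the total yields Eq. (4) with $\Gamma=0$.

As a check, hold the chemical potential fixed instead of the density, so that $\mu\bar\eta=-2\sigma N$. Then $P$ is replaced by $P+2\sigma^2/\mu$, which equals $\mu(5\epsilon+3\mu)/(\epsilon+2\mu)$ for contact interactions. The squared amplitude used in Refs. [7,9] is $\epsilon N/E$, so this reproduces their coefficient $\lambda=\mu(5\epsilon+3\mu)/E$.

**Extraction of the Dispersion Relation** The stripe $A_\pm=\sqrt Ne^{i\chi_0}$ requires $\alpha e^{-2i\chi_0}=PN-\delta+i\Gamma$, which is Eq. (6). We perturb it as $A_\pm=\sqrt{N+\nu\pm D}\,e^{i(\chi_0+\chi\pm\xi)}$. To linear order,

$$
\begin{aligned}
\nu_t+vD_x&=-4\alpha_cN\chi, & D_t+v\nu_x&=-2\Gamma D,\\
\chi_t+2\Gamma\chi+v\xi_x&=P\nu-\sigma\bar\eta, & \xi_t+v\chi_x&=QD-kw,\\
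\bar\eta_t+(w+2kD)_x&=0, & w_t+(\mu\bar\eta+2\sigma\nu)_x&=0 .
\end{aligned}\tag{S1}
$$

For a plane wave, the first and last rows give

$$
D=-\frac{iqv\,\nu}{s+2\Gamma},\qquad
\chi=-\frac{(z+v^2q^2)\,\nu}{4\alpha_cN(s+2\Gamma)},\qquad
\bar\eta=-\frac{2q^2\nu}{s^2+\mu q^2}\Big(\sigma+\frac{kvs}{s+2\Gamma}\Big).
$$

We eliminate $\xi$ from the middle row and use $iqw=-s\bar\eta-2ikqD$. This leaves

$$
(z+v^2q^2)\chi+iqvRD+s(\sigma+kv)\bar\eta=sP\nu .
$$

Substituting and clearing denominators gives the monic sextic of Eq. (7).

For $\Gamma=0$ and $q\to0$ with $s\propto q$, the first equation of (S1) shows that $\chi=O(q\nu)$, so $\chi$ drops out of the middle row. With the displacement $u=-\xi/k$, that row becomes

$$
\nu=\frac{\sigma\bar\eta-kvu_x}{P},\qquad D=\frac{k(w-u_t)}{Q}.
$$

The three conservation laws for $\bar\eta$, $w$ and $D$ are then Eq. (1), with the parameters of Eq. (10).

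**Shorter wavelengths** For $r\ll q\ll k$, a perturbation $A_+=\sqrt Ne^{i\chi_0}(1+b)$ travels at speed $v$. It is detuned from $A_-$ by $2vq\gg r$ and decouples from it. The mean fields follow it as functions of $x-vt$:

$$
\bar\eta=\frac{\sigma+kv}{d}N(b+b^*),\qquad w=v\bar\eta-kN(b+b^*) .
$$

This replaces $S$ by $S_*$. Keeping the next term of the dispersion and using Eq. (6),

$$
i(\partial_t+v\partial_x+\Gamma)b+\tfrac12E''b_{xx}=-\alpha_cb+S_*N(b+b^*),
$$

which gives Eq. (9). The left-moving sidebands follow by reflection, and the long phonons are off resonance with both.

At any other wavenumber, growth requires the resonant creation of a pair of excitations, since conversion processes conserve their number. Each pattern quantum involved costs a factor $r^{1/2}$, and each drive quantum a factor $r$. Through order $r$, the sources with positive frequency thus have wavenumber and frequency $(p,\Omega)=(\pm k,E)$, $(\pm2k,2E)$ or $(0,2E)$.

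The resonance condition is $E(p')+E(p-p')=\Omega$, and its left side is strictly convex in $p'$. Its solutions are:

- $p'=0$ and $p'=k$ for $p=k$;
- the minimum $p'=k$ for $p=2k$;
- $p'=\pm k$ for $p=0$.

All of these, and their mirror images, lie in the regions covered by Eqs. (7) and (9).

**Stability criterion** Let $\Gamma=0$. If $\alpha_cP<0$, the amplitude mode grows. If $\alpha_c>0$, the radicand in Eq. (9) has a simple zero at $X=\alpha_c$ and is negative on one side of it. Stability therefore requires $\alpha_c=-\alpha$ and $P<0$.

The radicand is now $(X+\alpha)(X+\alpha+2S_*N)$. It is positive for all $X>0$ if $2S_*+\alpha/N>0$, and negative at small $X$ if this inequality is reversed. We may thus assume

$$
F(v^2)=v^2(P+R-W/d)=-v^2(2S_*+\alpha/N)<0 .
$$

With $\beta=q^2/(4|\alpha_c|N)$, Eq. (8) reads

$$
G(y)\equiv\beta(y-v^2)^2+F(y)=0,
$$

which is a cubic after multiplication by $y-\mu$. For $\zeta=y-\mu>0$,

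$$
F(y)=F(v^2)+(d-\zeta)\Big(|P|-\frac{W\mu}{\zeta d}\Big). \tag{S2}
$$

This function is concave. Its maximum is $F(v^2)+v^2\Delta$, attained at $\zeta_*=\sqrt{W\mu/|P|}$. The remaining inequalities of Eq. (13) state precisely that $\zeta_*<d$ and that this maximum is positive.

Suppose they hold. For every $\beta>0$, $G$ tends to $-\infty$ as $y\downarrow\mu$. It is positive at $\mu+\zeta_*$, negative at $v^2$ and positive at large $y$. All three roots are therefore real and simple, with $\mu<y_1<y_2<v^2<y_3$, and all six eigenvalues are imaginary. As $q\to0$, $y_1$ and $y_2$ tend to the two zeros of $F$ in $(\mu,v^2)$, while $q^2y_3\to4\alpha N|P|$.

Suppose instead that one of them is reversed. Then $F<0$ throughout $(\mu,v^2]$. The function $-F(y)/(y-v^2)^2$ diverges at both ends of this interval and has a minimum $\beta_0>0$ inside it. At $\beta=\beta_0$ the cubic has a double root there, while for slightly smaller $\beta$ it has no real root in the interval. These two roots are then complex, and $s^2=-q^2y$ has a growing solution.

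Finally, $P<0$ gives $B<0$. Positivity of $F$ at some $y>\mu$ forces $R>0$. Hence $f_s=R/Q=1+2k^2/Q$ exceeds one for $Q>0$ and is negative for $Q<0$.

**Stability with damping** Let $J=-2\sigma(\sigma+kv)$ and $y_J=\mu+J/|P|$. Suppose that $\Gamma>0$, that $P$, $\alpha_c$ and $F(v^2)$ are negative, and that

$$
\frac{2W\mu}{d}\le J<|P|d,\qquad \Gamma^2y_J<|\alpha_c|N\,F(y_J). \tag{S3}
$$

We show that all roots of $\Pi$ have $\mathrm{Re}\,s<0$ for every $q\ne0$.

The $s^6$ and $s^5$ coefficients of $\Pi$ are positive. By the Hermite–Biehler theorem [20], it suffices that the three zeros in $y$ of the even part of $\Pi$ are positive and strictly interlace the two zeros of the odd part divided by $s$. These two parts are proportional to

$$
\Pi_e=\zeta\Big[G(y)-\frac{\Gamma^2y}{|\alpha_c|N}\Big],\qquad \Pi_o=2\beta\zeta(\zeta-d)-|P|\zeta+J .
$$

The quadratic $\Pi_o$ is positive at $\zeta=0$ and negative at $J/|P|$ and at $d$. Its zeros therefore satisfy $0<\zeta_1<J/|P|<d<\zeta_2$. At either zero we can eliminate $\beta$, and Eq. (S2) gives

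$$
G=F(v^2)+(d-\zeta)\Big[\frac{|P|}2+\frac1\zeta\Big(\frac J2-\frac{W\mu}{d}\Big)\Big].
$$

The right side is negative for $\zeta>d$. On $(0,d)$ it decreases, and at $\zeta=J/|P|$ it equals $F(y_J)$. By Eq. (S3), $\Pi_e(\zeta_1)>0>\Pi_e(\zeta_2)$. Since also $\Pi_e(0)=-W\mu<0$ and $\Pi_e\to+\infty$, the zeros interlace. The modes of Eq. (9) decay as well, because $F(v^2)<0$ keeps their radicand positive.

In the resonant example, $N=|\alpha_c|/5$, $R=14/3$ and $J=64/3$, which lies between $16/11$ and $110/3$. Also $y_J=79/15$ and $F(y_J)=215/36$. The last condition becomes $\Gamma^2<\frac{215}{1163}\alpha^2$, which holds for $\Gamma\le0.42\alpha$.

**Saturating interaction** A Rabi-coupled mixture with polarization $Z$ has the mean-field energy density [17,18]

$$
-\tfrac12n\big(\Omega_R\sqrt{1-Z^2}+\delta_RZ\big)+\tfrac12n^2\big[g_m+\bar g(Z-Z_0)^2\big].
$$

Here $\Omega_R$ and $\delta_R$ are the Rabi frequency and detuning, and $g_m$, $\bar g>0$ and $Z_0$ are set by the three scattering lengths. Near its minimum $Z_1$, the first term is $\frac12n\Lambda(Z-Z_1)^2$ plus a term linear in $n$.

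For $|Z_1-Z_0|\ll1$, minimizing over $Z$ gives Eq. (14), with $g_s=\bar g(Z_1-Z_0)^2$ and $n_s=\Lambda/\bar g$. In the same limit the gradient energy of $Z$ is negligible and $\omega_d$ lies far below the spin gap. Equation (3) then applies in a waveguide tight enough to freeze the transverse motion of both components.

With $\vartheta=n_0/(n_0+n_s)$ and $\mu_s=g_sn_0(1-\vartheta)^3$, differentiation gives

$$
\mu=g_mn_0+\mu_s,\qquad \mu_3=-3\vartheta\mu_s,\qquad \mu_4=12\vartheta^2\mu_s .
$$

The first example has $\vartheta=3/4$ and $\mu_s=4\mu$. The second has $\vartheta\to1$ and $\mu_s=\mu$.

**Data and Code Availability** No experiments or simulations were performed. All numbers follow from the formulas above and the parameters published in Ref. [7].
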